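\documentclass[twocolumn]{revtex4-1}
\usepackage{amsthm,amsmath,amssymb,bbm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\rn}[1]{\|#1\|_{\mathrm{r}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Pure State Tomography with Dimension-Independent Stability\\
from Five Orthonormal Bases and a Fraction of a Sixth}
\author{Claude}
\date{Autonomous unpublished manuscript}

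\begin{abstract}
Five orthonormal bases are known to determine every pure state of a $d$-level system among all states, pure or mixed, but the factor by which they amplify noise has not been estimated. We show that this factor is exponential in $d$ for the standard example, and we construct measurements for which it does not depend on $d$. For any $\epsilon>0$, they consist of five orthonormal bases and $\lceil\epsilon d\rceil$ vectors of a sixth. The trace distance between any pure state and any other state is then at most a constant, depending only on $\epsilon$, times the total variation distance of their outcome distributions. In particular, six bases suffice with a universal constant. A semidefinite program recovers every pure or nearly pure state from these measurements, and for pure states it needs the optimal order of copies. The construction is partly random.
\end{abstract}

\maketitle

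{\em Introduction.---} Quantum tomography infers a state from the statistics of measurements. A general state of a $d$-level system requires $d+1$ orthonormal bases, whereas a few bases are enough if the state is pure. To be useful, such a saving has to survive two facts of the laboratory: probabilities are only estimated, and no state is exactly pure. One therefore wants every state, mixed or not, whose statistics are close to those of a pure state to be close to that state, with a bound that does not deteriorate as $d$ grows.

The noiseless problem is well understood. Four bases distinguish all pairs of pure states \cite{MV13,Jaming14,CHST15}, three do not if $d\geq3$ \cite{CHST15,HK26}, and any measurement with this property has at least $4d-O(\log d)$ outcomes \cite{HMW13}. Carmeli, Heinosaari, Kech, Schultz and Toigo \cite{CHKST16} found five fixed bases that determine every pure state among {\em all} states, which makes convex reconstruction possible. Related schemes with about $5d$ outcomes appear in \cite{Chen13,Goy15,Kech15}. The noise bounds of \cite{CHKST16,Kech15} come from compactness, and both papers leave the size of the constant open.

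Quantitative results are of two kinds. Compressed sensing gives stable convex recovery of all pure states from $cd$ random rank one measurements, where $c$ is an unspecified large constant \cite{CL14,KRT17,KKRT16}. Similarly, a sufficiently large constant number of Haar random bases recovers a fixed pure state with high probability \cite{Vor13}. More recently, five Haar random bases were shown to retain a dimension-independent fraction of the Fisher information at every pure state \cite{XYZ26,LL26}. Here the number of bases is small, but the guarantee concerns the pure state model. It does not exclude mixed states with the same statistics, and so it does not justify convex reconstruction. The stability theorem of \cite{LOPT26} also compares pure states only, and it needs a non-atomic configuration space.

In this Letter we obtain dimension-independent stability among all states from $(5+\epsilon)d$ outcomes, grouped into five orthonormal bases and a small part of a sixth. This joins the stability of compressed sensing to the outcome count of \cite{CHKST16}, up to an arbitrarily small fraction. We also prove that the constant of the example studied in \cite{CHKST16} is exponential in $d$. We then derive dimension-independent bounds for miscalibrated measurements and for convex reconstruction.

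\medskip
{\em Construction of the bases.---} We write $\no{\cdot}_1$ for the trace norm of a matrix and the $\ell^1$-norm of a vector, $\no{\cdot}$ for the operator and Euclidean norms, and $\no{\cdot}_2$ for the Hilbert-Schmidt norm. For an orthonormal family $\bb$, let $M_\bb(X)=(\langle v,Xv\rangle)_{v\in\bb}$, so that $\no{M_\bb(X)}_1\leq\no{X}_1$. For a list $\qq$ of such families, $M_\qq$ is the concatenation of their maps. We call $\qq$ {\em $C$-stable} if
\begin{equation}\label{eq:stable}
\no{\sigma-\rho}_1\leq C\,\no{M_\qq(\sigma-\rho)}_1
\end{equation}
for every pure state $\sigma$ and every state $\rho$.

Fix $\epsilon\in(0,1/2]$ and put $m=\lceil\epsilon d\rceil$. The construction has three parameters: integers $K\geq2$ and $p\geq1$, and a number $t>0$. Split $\{1,\ldots,d\}$ into $n=\lceil d/K\rceil$ intervals of at most $K$ elements, called {\em blocks}. Let $\omega=e^{\ii}$, which is not a root of unity. For $j<k$ in the same block, set
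\[
\alpha_{jk}=\Big(\frac{K}{k-j}\Big)^p,\qquad \beta_{jk}=\omega^j\alpha_{jk},
\]
and set $\alpha_{jk}=\beta_{jk}=0$ for $j<k$ in different blocks. For all $j<k$, draw independent circular complex Gaussians $g_{jk},g'_{jk}$ of mean zero and variance $1/d$, and let
\[
a=\alpha+g,\qquad b=\beta+g'.
\]
Given an array $c=(c_{jk})_{j<k}$, let $H[c]$ be the Hermitian matrix with zero diagonal and $H[c]_{kj}=c_{jk}$ for $j<k$. Put
\[
(H_1,H_2,H_3,H_4)=(H[a],H[\ii a],H[b],H[\ii b]).
\]
Our scheme $\qq$ consists of the canonical basis $\bb^0=\{e_1,\ldots,e_d\}$, the four bases
\[
\bb^\ell=\{e^{-\ii tH_\ell}e_j\mid j=1,\ldots,d\},\qquad \ell=1,\ldots,4,
\]
and the first $m$ vectors $\ww=\{w_1,\ldots,w_m\}$ of an independent Haar random basis.

\begin{theorem}\label{thm:main}
There are $K,p,t$ and $C$, depending only on $\epsilon$, such that $\qq$ is $C$-stable with probability tending to one as $d\to\infty$. Moreover, in every dimension $d\geq2$ there are five orthonormal bases and an orthonormal family of $\lceil\epsilon d\rceil$ vectors that together are $C$-stable. In particular, every dimension admits six orthonormal bases that are stable with a universal constant.
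\end{theorem}

To first order in $t$, the rotated bases measure probability currents. For a Hermitian $X$, define
\[
(\partial_cX)_j=\sum_{i<j}c_{ij}X_{ij}-\sum_{k>j}c_{jk}X_{jk}.
\]
A direct computation gives
\begin{equation}\label{eq:current}
(\partial_cX)_j=\Im(H[\ii c]X)_{jj}+\ii\,\Im(H[c]X)_{jj}.
\end{equation}
The core of the theorem is the following estimate for these currents, proved in the Supplemental Material.

\begin{proposition}\label{prop:core}
There are $K,p$ and $\kappa\in(0,1)$, depending only on $\epsilon$, such that the following holds with probability tending to one as $d\to\infty$. Each $H_\ell$ has norm at most $h=K^{p+1}+3$, and
\begin{equation}\label{eq:core}
\no{\diag X}_1+\no{\partial_aX}_1+\no{\partial_bX}_1+\no{M_\ww(X)}_1\geq\kappa
\end{equation}
whenever $X=\psi\psi^*-\rho$ for a unit vector $\psi$ and a state $\rho$ with $\rho\psi=0$.
\end{proposition}

The idea is to use the same outcomes twice. The two currents supply four real numbers per index. Through the large weights $\alpha,\beta$, they force $\rho$ to agree with $\psi\psi^*$ inside each block. Positivity of $\rho$ ensures that this uses up only two of the four numbers at each index where $\psi$ is not negligible. The other two then see only the Gaussian terms, which compare different blocks. They match the two real parameters of $\psi_j$ exactly, and the $\epsilon d$ outcomes of $\ww$ tip the balance.

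\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonzero difference $\sigma-\rho$ with $\sigma$ pure is traceless and has exactly one positive eigenvalue. It is therefore a positive multiple of a matrix $X$ as in Proposition \ref{prop:core}, and $\no{X}_1=2$. (This observation underlies the kernel criterion of \cite{Chen13,CHKST16}; see \cite{FOPT24} for a related reduction to orthogonal pairs.) It suffices to bound $\no{M_\qq(X)}_1$ from below.

Apply Taylor's formula to $e^{\ii tH_\ell}Xe^{-\ii tH_\ell}$. Its second derivative has trace norm at most $8h^2$, so
\[
\no{M_{\bb^\ell}(X)-\diag X+2t\,\Im\diag(H_\ell X)}_1\leq4t^2h^2.
\]
For $t\leq1$, Eqs.~\eqref{eq:current} and \eqref{eq:core} now give
\[
\kappa\leq\frac3t\no{M_\qq(X)}_1+8th^2.
\]
The choice $t=\kappa/(16h^2)$ yields \eqref{eq:stable} with $C=12/(\kappa t)$.

This proves existence in all but finitely many dimensions. In each remaining dimension, take any $\ww$ and five bases that determine every pure state among all states \cite[Theorem 1]{CHKST16}. Then $M_\qq$ has no zero on the compact set of matrices $X$ above, so it is enough to enlarge $C$. Finally, take $\epsilon=1/2$ and complete $\ww$ to a basis to obtain six bases.
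\end{proof}

For comparison, consider the five bases that \cite{CHKST16} builds from Chebyshev polynomials. Each of their vectors is either a canonical basis vector or has components
\begin{equation}\label{eq:cheb}
v_k=c\,e^{\ii(k-1)\chi'}\sin(k\vartheta),\qquad 1\leq k\leq d-1,
\end{equation}
for some $\vartheta$, with $0<c\leq\sqrt{2/d}$ and $\chi'\in\{0,\chi\}$. Here $\chi$ is the phase parameter of that construction. The simulations in \cite{CHKST16} show small errors on randomly drawn states, but the worst case is very different.

\begin{proposition}\label{prop:cheb}
Let $d\geq5$. For any $\chi$, if the five Chebyshev bases are $C$-stable, then $C\geq1.08^{\,d-4}/(8d)$.
\end{proposition}

\begin{proof}
Let $r=\lfloor(d-3)/2\rfloor$. Choose $\xi=\pm\pi/2$ so that $\xi-2\chi$ is at distance at least $\pi/2$ from $2\pi\Z$. Define unit vectors $u,u'$ with disjoint supports by
\[
u_{1+k}=\binom rk\binom{2r}r^{-1/2},\qquad u'_{r+2+k}=e^{\ii k\xi}u_{1+k}
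\]
for $0\leq k\leq r$. For $v$ as in \eqref{eq:cheb}, the binomial theorem gives
\[
|\langle v,u\rangle\langle v,u'\rangle|\leq\frac{c^2\,4^r}{4\binom{2r}r}\sum_{x,x'}\Big|\cos\frac x2\cos\frac{x'}2\Big|^r,
\]
where $x=\pm\vartheta-\chi'$ and $x'=\pm\vartheta-\chi'+\xi$. In each of the four terms, either $x'-x=\xi$ or $x'+x=\xi-2\chi'$. The product of the cosines thus has modulus at most $(1+2^{-1/2})/2=\cos^2(\pi/8)$. Since $\binom{2r}r\geq4^r/d$, the right side is at most $2\cos^{2r}(\pi/8)$.

The pure states $(u\pm u')/\sqrt2$ differ by $X=uu'^*+u'u^*$, which has zero diagonal and trace norm $2$. As $2r\geq d-4$, we get $\no{M_\qq(X)}_1\leq16d\cos^{d-4}(\pi/8)$ for the Chebyshev scheme. The claim follows from $1/\cos(\pi/8)>1.08$.
\end{proof}

\medskip
{\em More general measurements and robustness.---} The tolerance to calibration errors obtained in \cite[Theorem 2]{CHKST16} becomes independent of the dimension for our scheme. In addition, the sixth setting can be traded for $m$ auxiliary levels.

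\begin{theorem}[Robustness and five settings]\label{thm:robust}
Let $\qq=(\bb^0,\ldots,\bb^4,\ww)$ be $C$-stable.

(a) Suppose that a family of generalized measurements has a linear outcome map $M'$ with $\no{(M'-M_\qq)(X)}_1\leq\no{X}_1/(2C)$ for all Hermitian $X$. Then \eqref{eq:stable} holds for $M'$ with constant $2C$.

(b) There are an isometry $V:\C^d\to\C^{d+m}$ and five orthonormal bases of $\C^{d+m}$ such that \eqref{eq:stable} holds, with constant $14C+2$, for their outcomes on $V\sigma V^*$ and $V\rho V^*$.
\end{theorem}

\begin{proof}
Part (a) is the triangle inequality. For (b), let $\Pi$ project onto the span of $\ww$, and set
\[
G=\id-(1-2^{-1/2})\Pi,\quad Vx=Gx\oplus2^{-1/2}(\langle w_j,x\rangle)_{j}.
\]
Then $V$ is an isometry. Extend each $\bb^\ell$ by the canonical basis of $\C^m$. For $X=\sigma-\rho$ and $X'=GXG$, the outcomes on $VXV^*$ include every entry of $M_\qq(X')$. Put $\delta=\no{M_\qq(X')}_1$.

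Since $X'$ has at most one positive eigenvalue, its spectral decomposition gives $X'=X_0+Z$. Here $X_0$ is a nonnegative multiple of a pure state minus a state, and $\no{Z}_1=|\tr X'|\leq\delta$. Hence $\no{X_0}_1\leq C(\delta+6\delta)$, and $\no{X}_1\leq\no{G^{-1}}^2\no{X'}_1\leq2(7C+1)\delta$.
\end{proof}

\medskip
{\em Reconstruction of the state.---} Suppose that the true state is $\rho$ and the data are $x=M_\qq(\rho)+f$, with an arbitrary error $f$. As in \cite{KKRT16,CHKST16}, we fit the data under a positivity constraint:
\begin{equation}\label{eq:sdp}
\begin{gathered}
\text{minimize }\no{M_\qq(Y)-x}_1\\
\text{subject to }Y\geq0,\ \tr Y=1.
\end{gathered}
\end{equation}
This semidefinite program needs no knowledge of the noise level or of the purity.

\begin{theorem}[Stable recovery]\label{thm:recovery}
Let $\qq$ be a $C$-stable scheme from Theorem \ref{thm:main}. For every state $\rho$ and every $f$, each minimizer $\hat Y$ of \eqref{eq:sdp} satisfies
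\[
\no{\hat Y-\rho}_1\leq2C\no{f}_1+(12C+2)(1-\no{\rho}).
\]
If $\rho$ is pure and $x$ lists the frequencies from $N$ copies per setting, then $\E\no{\hat Y-\rho}_1\leq12C\sqrt{d/N}$.
\end{theorem}

\begin{proof}
Minimality gives $\no{M_\qq(\hat Y-\rho)}_1\leq2\no{f}_1$. Let $\sigma$ project onto a leading eigenvector of $\rho$, so that $\no{\rho-\sigma}_1=2(1-\no{\rho})$. By \eqref{eq:stable},
\[
\no{\hat Y-\sigma}_1\leq C\big(2\no{f}_1+6\no{\rho-\sigma}_1\big),
\]
and the first claim follows. A setting with probabilities $\pi_j$ contributes at most $\sum_j\sqrt{\pi_j/N}\leq\sqrt{d/N}$ to $\E\no{f}_1$, which gives the second.
\end{proof}

Thus $O(d/\delta^2)$ copies give trace norm error $\delta$ for every pure state. This order is optimal even for collective measurements \cite{SSW25}.

Our result has three limitations. The proof gives a very large $C$, so the theorem is a statement about scaling in $d$. The bases are drawn at random, unlike those of \cite{CHKST16}. Finally, we do not settle whether $\epsilon=0$ is possible, that is, whether exactly five bases of $\C^d$ can be stable with a universal constant.

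\begin{thebibliography}{99}
\bibitem{MV13} D. Mondragon and V. Voroninski, arXiv:1306.1214.
\bibitem{Jaming14} P. Jaming, Appl. Comput. Harmon. Anal. {\bf 37}, 413 (2014).
\bibitem{CHST15} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Eur. Phys. J. D {\bf 69}, 179 (2015).
\bibitem{HK26} M. Huang and J. Kim, arXiv:2607.27719.
\bibitem{HMW13} T. Heinosaari, L. Mazzarella, and M. M. Wolf, Commun. Math. Phys. {\bf 318}, 355 (2013).
\bibitem{CHKST16} C. Carmeli, T. Heinosaari, M. Kech, J. Schultz, and A. Toigo, Europhys. Lett. {\bf 115}, 30001 (2016), arXiv:1604.02970.
\bibitem{Chen13} J. Chen, H. Dawkins, Z. Ji, N. Johnston, D. Kribs, F. Shultz, and B. Zeng, Phys. Rev. A {\bf 88}, 012109 (2013).
\bibitem{Goy15} D. Goyeneche {\em et al.}, Phys. Rev. Lett. {\bf 115}, 090401 (2015).
\bibitem{Kech15} M. Kech, arXiv:1508.00522.
\bibitem{CL14} E. J. Cand\`es and X. Li, Found. Comput. Math. {\bf 14}, 1017 (2014).
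\bibitem{KRT17} R. Kueng, H. Rauhut, and U. Terstiege, Appl. Comput. Harmon. Anal. {\bf 42}, 88 (2017).
\bibitem{KKRT16} M. Kabanava, R. Kueng, H. Rauhut, and U. Terstiege, arXiv:1507.07184.
\bibitem{Vor13} V. Voroninski, {\em Quantum tomography from few full-rank observables}, preprint (2013).
\bibitem{XYZ26} B. Xiao, Z. Yang, and H. Zhu, arXiv:2611.17281.
\bibitem{LL26} W. Li and J. Liu, arXiv:2611.00599.
\bibitem{LOPT26} L. Liehr, D. Omer, B. Pineau, and M. A. Taylor, arXiv:2612.01251.
\bibitem{FOPT24} D. Freeman, T. Oikhberg, B. Pineau, and M. A. Taylor, Math. Ann. {\bf 390}, 1 (2024).
\bibitem{SSW25} T. Scharnhorst, J. Spilecki, and J. Wright, {\em Optimal lower bounds for quantum state tomography}, preprint (2025).
\bibitem{LLB16} Y. Li, K. Lee, and Y. Bresler, arXiv:1602.04396.
\bibitem{Barvinok} A. Barvinok, {\em A Course in Convexity} (AMS, Providence, 2002).
\end{thebibliography}

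\onecolumngrid
\clearpage

\section*{Supplemental Material}

We prove Proposition \ref{prop:core}. Two lemmas describe the action of the weights inside a block, and a third treats the random part of the scheme. Some of the tools are familiar. Nets and small-ball estimates are standard in matrix recovery \cite{LLB16}, and the Gaussian rank reduction is that of \cite{Barvinok}. Weights that select noncrossing pairs are known from degenerations of the Pl\"ucker relations. Rotations close to the identity are also used, in a different setting, in \cite{LOPT26}.

Two pairs of integers $(i,k)$ and $(j,l)$ {\em cross} if $i<j<k<l$. The pair $(i,k)$ {\em passes over} $j$ if $i<j<k$. For a finitely supported complex array $y=(y_{jk})_{j<k}$, put
\[
\Delta_j(y)=\sum_{i<j}y_{ij}\,(1,\omega^i)-\sum_{k>j}y_{jk}\,(1,\omega^j)\in\C^2.
\]
If $y_{jk}=\alpha_{jk}X_{jk}$, then $\Delta_j(y)=((\partial_\alpha X)_j,(\partial_\beta X)_j)$.

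\begin{lemma}\label{lem:peel}
For each $r$ there is a constant $A_r\geq1$ with the following property. Let $y$ be supported on mutually noncrossing pairs in an interval $[s,s']$ with $s'-s\leq r$. Then every pair $e\neq(s,s')$ in this interval satisfies
\[
|y_e|\leq A_r\max_{s<j<s'}\no{\Delta_j(y)}_1.
\]
\end{lemma}

\begin{proof}
The entry $y_{ss'}$ plays no role, so set it to zero. There are finitely many supports up to translation, and a translation multiplies the second component of $\Delta_j$ by a phase. By linearity, it suffices to show that $y=0$ whenever $\Delta_j(y)=0$ for all $s<j<s'$.

Suppose that $y\neq0$, and call a point active if it is an endpoint of a pair in the support. Then $(s,s')$ passes over an active point. Among $(s,s')$ and the pairs in the support, choose a shortest pair $(i,k)$ that passes over an active point $j$. The pairs of the support with endpoint $j$ lie in $[i,k]$, because none crosses $(i,k)$. They are therefore shorter than $(i,k)$. There is at most one on each side of $j$, since the longer of two would pass over an active point.

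Hence $\Delta_j(y)$ is a nontrivial linear combination of $(1,\omega^{i'})$ and $(1,\omega^j)$ for some $i'<j$. These vectors are linearly independent, a contradiction.
\end{proof}

We now fix the constants, in the following order:
\begin{gather*}
\gamma=\epsilon/76,\qquad L=\lceil1/\gamma\rceil,\qquad D=(300/\gamma+2)(1+4LA_L),\\
\theta_0=e^{-(8D^2+5000)/\epsilon},\qquad \theta_\nu=\theta_{\nu-1}^{1/\gamma}\quad(1\leq\nu\leq2L),\qquad \theta_*=\theta_{2L},\\
R=\lceil\theta_*^{-2}\rceil,\qquad K=\lceil2R/\gamma\rceil,\qquad B=54A_{K+1}.
\end{gather*}
Choose $p$ so large that $q=(1-K^{-2})^{p/2}$ satisfies
\begin{equation}\label{eq:q}
4qBK^{5/2}\leq\gamma^{3/2}\theta_*^2.
\end{equation}
Finally, let $h=K^{p+1}+3$ and $\kappa=(\theta_*/(10h))^2$. All these numbers depend only on $\epsilon$, and $d$ will be large compared with them. Note that $(1-1/K)^p\leq q$, and that the number of blocks satisfies $n\leq\gamma d/R$.

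Let $\psi$ be a unit vector and $\rho$ a state with $\rho_{jj}=|\psi_j|^2$ for all $j$. The $j$-th row of $\Phi=\rho^{1/2}$ can be written as $\psi_jz_j$, where $z_j$ is a unit row vector. Then $X=\psi\psi^*-\rho$ has entries
\begin{equation}\label{eq:gram}
X_{jk}=\psi_j\overline{\psi_k}\,(1-z_jz_k^*).
\end{equation}

\begin{lemma}\label{lem:block}
Let $X$ be as in \eqref{eq:gram} and let $y_{jk}=\alpha_{jk}X_{jk}$. For a block $I$, let $\Lambda_I$ be the largest $|y_e|$ over the pairs in $I$, or zero if $I$ has one element.
\begin{enumerate}
\item[(a)] The pairs in $I$ with $|y_e|>4q\Lambda_I$ do not cross one another.
\item[(b)] For $i<j<k$ in $I$, we have $|y_{ik}|\,|\psi_j|\leq4q\Lambda_I\max_{l\in I}|\psi_l|$.
\item[(c)] $\Lambda_I\leq2A_{K+1}\max_{j\in I}\no{\Delta_j(y)}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_{jk}=|1-z_jz_k^*|$, so that $\no{z_j-z_k}^2\leq2\delta_{jk}$. The identity
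\[
1-z_iz_k^*=(1-z_iz_j^*)+(1-z_jz_k^*)-(z_i-z_j)(z_k-z_j)^*
\]
gives, for any three indices,
\begin{equation}\label{eq:tri}
\delta_{ik}\leq4\max\{\delta_{ij},\delta_{jk}\}.
\end{equation}
Multiply by $\alpha_{ik}|\psi_i\psi_j\psi_k|$. For $i<j<k$ in $I$, both $\alpha_{ik}/\alpha_{ij}$ and $\alpha_{ik}/\alpha_{jk}$ are at most $(1-1/K)^p\leq q$. This proves (b).

Next let $i<j<k<l$ lie in $I$. If $\delta_{ij}$ is the smallest of $\delta_{ij},\delta_{jk},\delta_{kl},\delta_{il}$, then \eqref{eq:tri} gives $\delta_{ik}\leq4\delta_{jk}$ and $\delta_{jl}\leq4\delta_{il}$. The other three cases follow by cyclic symmetry. In all cases,
\[
|X_{ik}X_{jl}|\leq16\max\{|X_{ij}X_{kl}|,\,|X_{il}X_{jk}|\}.
\]
In the identity $(k-i)(l-j)=(j-i)(l-k)+(l-i)(k-j)$, the left side is at most $K^2$ and both terms on the right are at least $1$. Each term is thus at most $1-K^{-2}$ times the left side. It follows that
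\[
\alpha_{ik}\alpha_{jl}\leq q^2\min\{\alpha_{ij}\alpha_{kl},\,\alpha_{il}\alpha_{jk}\}.
\]
Hence $|y_{ik}y_{jl}|\leq(4q\Lambda_I)^2$, which proves (a).

For (c), assume $\Lambda_I>0$ and delete the entries in $I$ of modulus at most $4q\Lambda_I$. The largest entry survives, and each $\Delta_j$ changes by at most $8Kq\Lambda_I$. Apply Lemma \ref{lem:peel} to the surviving entries, on the interval obtained by adding one point at each end of $I$. This gives
\[
\Lambda_I\leq A_{K+1}\Big(\max_{j\in I}\no{\Delta_j(y)}_1+8Kq\Lambda_I\Big).
\]
By \eqref{eq:q}, $8KqA_{K+1}\leq1/2$, and (c) follows.
\end{proof}

We next define a finite family of test matrices. For $1\leq\nu\leq2L$, write $\theta=\theta_\nu$ and $\tau=\theta_{\nu-1}=\theta^\gamma$. Fix a $\theta$-net of the unit row vectors in $\C^R$ with at most $(3/\theta)^{2R}$ elements. A {\em model} of level $\nu$ consists of
\begin{enumerate}
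\item[(i)] a vector $\varphi\in(\theta/\sqrt d)(\Z+\ii\Z)^d$ with $\no{\varphi}\leq1$, whose support we call $S$;
\item[(ii)] elements $\zeta_1,\ldots,\zeta_d$ of the net, constant on each block, with $\no{\varphi}^2-\big\|\sum_j|\varphi_j|^2\zeta_j\big\|\geq1/2$;
\item[(iii)] a set $P\subseteq S$ with $|S\setminus P|\leq8\gamma d$ and $|\varphi_s|\geq\tau/\sqrt d$ for all $s\in P$.
\end{enumerate}
To a model we associate
\[
Y_{jk}=\varphi_j\overline{\varphi_k}\,(1-\zeta_j\zeta_k^*),\qquad \Xi_j=((\partial_gY)_j,(\partial_{g'}Y)_j).
\]
Let $\vv\subseteq(\C^2)^P$ be the space of all $(\Delta_s(\eta))_{s\in P}$, where $\eta$ is supported on pairs of consecutive elements of $S$. Its complex dimension is at most $|S|$. The model is {\em undetected} if
\begin{equation}\label{eq:undetected}
\dist\big((\Xi_s)_{s\in P},\vv\big)\leq D\theta/\sqrt d\qquad\text{and}\qquad\no{M_\ww(Y)}_1\leq300\,\theta,
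\end{equation}
where the distance is Euclidean.

\begin{lemma}\label{lem:random}
For large $d$, the probability that some model of some level is undetected is at most $2Le^{-d}$.
\end{lemma}

\begin{proof}
Fix a model. The two events in \eqref{eq:undetected} are independent, and we bound them in turn. We repeatedly use $x^k/k!\leq e^x$.

{\em The first event.} Put $T_{jk}=|Y_{jk}|^2$. Since $Y$ has rank at most $R+1$, the matrix $T$ has rank at most $(R+1)^2$. By the Cauchy-Schwarz inequality and (ii), its row sums satisfy
\[
\sum_kT_{jk}\geq|\varphi_j|^2\,\Big|\sum_k|\varphi_k|^2(1-\zeta_j\zeta_k^*)\Big|^2\geq\frac{|\varphi_j|^2}4.
\]
The vector $\partial_gY$ is circular Gaussian, and for $\xi\in\C^d$,
\[
\E|\langle\xi,\partial_gY\rangle|^2=\frac1d\sum_{j<k}T_{jk}|\xi_j-\xi_k|^2=\frac1d\Big(\sum_{j,k}T_{jk}|\xi_j|^2-\langle\xi,T\xi\rangle\Big).
\]
If $\xi$ is supported on $P$ and $T\xi=0$, this is at least $\tau^2\no{\xi}^2/(4d^2)$. The same holds for the independent vector $\partial_{g'}Y$.

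Let $\mathcal E$ be the space of pairs $(\xi,\xi')$ that are supported on $P$, orthogonal to $\vv$, and satisfy $T\xi=T\xi'=0$. For large $d$, its dimension $r$ obeys
\[
r\geq2|P|-|S|-2(R+1)^2\geq|S|-17\gamma d.
\]
The projection of $(\Xi_s)_{s\in P}$ onto $\mathcal E$ has density at most $(4d^2/(\pi\tau^2))^r$. On the first event it lies in the ball of radius $D\theta/\sqrt d$, whose volume is $(\pi D^2\theta^2/d)^r/r!$. The first event therefore has probability at most
\begin{equation}\label{eq:first}
(\theta/\tau)^{2r}e^{4D^2d}\leq\theta^{2|S|-34\gamma d}\,\tau^{-2d}\,e^{4D^2d}=\theta^{2|S|-36\gamma d}\,e^{4D^2d}.
\end{equation}

{\em The second event.} The matrix $Y$ is $\varphi\varphi^*$ minus a positive matrix of rank at most $R$, and (ii) gives $\langle\varphi,Y\varphi\rangle\geq1/4$. Hence $Y=\mu uu^*-Y_-$, where $\mu\geq1/4$, $u$ is a unit vector, $Y_-\geq0$ has rank at most $R$, and $Y_-u=0$.

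Write $w_j=U^*e_j$ with $U$ Haar distributed, and condition on the restriction of $U$ to the range of $Y_-$. This fixes the numbers $c_j=(UY_-U^*)_{jj}/\mu$. The vector $v'=Uu$ is uniform on the unit sphere of a subspace $F$ of codimension at most $R$. The second event implies $\sum_{j\leq m}\big||v'_j|^2-c_j\big|\leq1200\,\theta$.

Realize $v'$ as the normalized projection onto $F$ of a uniform unit vector $v\in\C^d$. Then $v'$ is independent of $\dist(v,F)^2$, which has mean at most $R/d$. For large $d$, the bound $\no{vv^*-v'v'^*}_1=2\dist(v,F)\leq\theta$ therefore holds with probability at least $1/2$, independently of $v'$. So the probability of the second event is at most twice that of
\[
\sum_{j\leq m}\big||v_j|^2-c_j\big|\leq1201\,\theta.
\]
The vector $(|v_j|^2)_{j\leq d}$ is uniform on the simplex. As $m\leq d-1$, its first $m$ coordinates have joint density at most $d^m$. An $\ell^1$-ball of radius $x$ in $\mathbb R^m$ has volume $(2x)^m/m!$. The second event thus has probability at most
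\begin{equation}\label{eq:second}
2\,(2402\,\theta d)^m/m!\leq2\,\theta^{\epsilon d}e^{2402d}.
\end{equation}

{\em The union bound.} Fix $S$. The cubes of side $\theta/\sqrt d$ centered at the possible vectors $\varphi$ have disjoint interiors and lie in the ball of radius $2$ in $\C^S$. The number of these vectors is therefore at most
\[
\theta^{-2|S|}(4\pi d)^{|S|}/|S|!\leq\theta^{-2|S|}e^{4\pi d}.
\]
There are at most $(3/\theta)^{2Rn}\leq(3/\theta)^{2\gamma d}$ choices of the $\zeta_j$, and at most $4^d$ choices of $S$ and $P$. When we multiply by \eqref{eq:first} and \eqref{eq:second}, the powers $\theta^{2|S|}$ cancel. Each level contributes at most
\[
\big(e^{4D^2+2420}\,\theta^{\epsilon-38\gamma}\big)^d\leq\big(e^{4D^2+2420}\,\theta_0^{\epsilon/2}\big)^d\leq e^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Each of $H[g],H[\ii g],H[g'],H[\ii g']$ is a Gaussian Wigner matrix with zero diagonal and entries of variance $1/d$, so its norm tends to $2$ in probability. With probability tending to one, these four norms are at most $3$ and no model is undetected. Fix such an outcome. Then $\no{H_\ell}\leq h$. By \eqref{eq:current}, the seminorm
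\[
\rn{Z}=\no{\partial_gZ}_1+\no{\partial_{g'}Z}_1+\no{M_\ww(Z)}_1
\]
satisfies $\rn{Z}\leq13\no{Z}_1$ for Hermitian $Z$. We suppose that \eqref{eq:core} fails for some $\psi,\rho$ and construct an undetected model.

{\em Step 1: matching the diagonal and choosing the level.} Replace each $|\psi_j|$ by $\sqrt{\rho_{jj}}$, keeping the phases. The result is a unit vector at distance at most $\sqrt\kappa$ from the old one, because $(\sqrt x-\sqrt{x'})^2\leq|x-x'|$. The matrix $X$ moves by at most $2\sqrt\kappa$ in trace norm. From now on $\psi$ and $X$ denote the new objects. They have the form \eqref{eq:gram}, and
\begin{equation}\label{eq:small}
\no{\partial_aX}_1+\no{\partial_bX}_1+\no{M_\ww(X)}_1\leq\kappa+2(4h+1)\sqrt\kappa\leq\theta_*,\qquad\no{\psi^*\Phi}\leq\sqrt\kappa\leq\theta_*.
\end{equation}

A real number belongs to at most two of the $2L$ intervals $[\theta_\nu,2\theta_{\nu-1})$. We can thus choose a level such that
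\begin{equation}\label{eq:gap}
\#\{j:\theta\leq\sqrt d\,|\psi_j|<2\tau\}\leq\gamma d.
\end{equation}

{\em Step 2: alignment inside the blocks.} Let $y_{jk}=\alpha_{jk}X_{jk}$. Since $\alpha=a-g$ and $\beta=b-g'$, we have $\sum_j\no{\Delta_j(y)}_1\leq\theta_*+\rn{X}\leq27$. Lemma \ref{lem:block}(c) gives
\begin{equation}\label{eq:B}
\sum_I\Lambda_I\leq B.
\end{equation}
Let $j_I$ maximize $|\psi_j|$ on the block $I$, and put $z'_j=z_{j_I}$ for $j\in I$. Let $\Phi_1$ have rows $\psi_jz'_j$. Inside a block $\alpha_{jk}\geq1/q$, so \eqref{eq:B} and \eqref{eq:q} yield
\[
\no{\Phi-\Phi_1}_2^2\leq2\sum_I\sum_{j\in I}|X_{jj_I}|\leq2KqB\leq\theta^2.
\]
In particular, $\no{\psi^*\Phi_1}\leq2\theta$.

{\em Step 3: rank reduction and rounding.} Let $\Gamma$ be a $d\times R$ matrix of independent circular Gaussians of variance $1/R$, and put $\Phi_2=\Phi_1\Gamma$. For any vectors $v,v'$, the variable $\langle v,\Phi_2\Phi_2^*v'\rangle$ has mean $\langle v,\Phi_1\Phi_1^*v'\rangle$ and variance $\no{\Phi_1^*v}^2\no{\Phi_1^*v'}^2/R$. Moreover, for Hermitian $H$,
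\[
\sum_j\no{\Phi_1^*He_j}\,\no{\Phi_1^*e_j}\leq\no{H},\qquad\sum_j\no{\Phi_1^*w_j}^2\leq1.
\]
With \eqref{eq:current} and $R^{-1/2}\leq\theta$, these bounds give $\E\rn{\Phi_2\Phi_2^*-\Phi_1\Phi_1^*}\leq13\theta$.

Let $\Phi_3$ have rows $\psi_jz''_j$, where $z''_j=z'_j\Gamma/\no{z'_j\Gamma}$. Since $\E(\no{z'_j\Gamma}-1)^2\leq\E(\no{z'_j\Gamma}^2-1)^2=1/R$, we have $\E\no{\Phi_2-\Phi_3}_2^2\leq\theta^2$. Also $\E\no{\psi^*\Phi_2}^2=\no{\psi^*\Phi_1}^2\leq4\theta^2$. Three applications of Markov's inequality, each with failure probability at most $1/4$, give a $\Gamma$ with
\[
\rn{\Phi_2\Phi_2^*-\Phi_1\Phi_1^*}\leq52\theta,\qquad\no{\Phi_2-\Phi_3}_2\leq2\theta,\qquad\no{\psi^*\Phi_2}\leq4\theta.
\]

Choose net points $\zeta_j$ within $\theta$ of $z''_j$, constant on blocks. Round the real and imaginary parts of $\psi$ toward zero to multiples of $\theta/\sqrt d$, and call the result $\varphi$. Then $\no{\varphi}\leq1$ and $|\psi_j-\varphi_j|\leq\theta\sqrt{2/d}$. On the support $S$ of $\varphi$ we have $|\psi_j|\geq\theta/\sqrt d$.

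Let $\Phi_4$ have rows $\varphi_j\zeta_j$, so that $\no{\Phi_3-\Phi_4}_2\leq3\theta$ and $Y=\varphi\varphi^*-\Phi_4\Phi_4^*$. We find $\no{\varphi}^2\geq1-3\theta$ and $\|\sum_j|\varphi_j|^2\zeta_j\|=\no{\varphi^*\Phi_4}\leq11\theta$. Thus (i) and (ii) hold.

Now apply $\no{\Psi\Psi^*-\Psi'\Psi'^*}_1\leq(\no{\Psi}_2+\no{\Psi'}_2)\no{\Psi-\Psi'}_2$ to the pairs $(\Phi,\Phi_1)$, $(\Phi_2,\Phi_3)$, $(\Phi_3,\Phi_4)$ and $(\psi,\varphi)$. This gives
\[
\rn{X-Y}\leq52\theta+13(2+6+6+3)\theta=273\theta.
\]
Together with \eqref{eq:small}, it follows that
\begin{equation}\label{eq:residual}
\sum_j\no{\Delta_j(y)+\Xi_j}_1+\no{M_\ww(Y)}_1\leq300\theta.
\end{equation}
This contains the second condition in \eqref{eq:undetected}. Note also that $\Xi_j=0$ for $j\notin S$.

{\em Step 4: choosing $P$.} Call a block {\em regular} if $\Lambda_I\leq BK/(\gamma d)$ and $\max_{j\in I}|\psi_j|^2\leq K/(\gamma d)$. By \eqref{eq:B} and $\no{\psi}=1$, the other blocks contain at most $2\gamma d$ indices in total. For $s\in S$, write $s^-$ and $s^+$ for its predecessor and successor in $S$. Let $P$ consist of those $s\in S$ for which
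\begin{enumerate}
\item[(1)] $|\varphi_s|\geq\tau/\sqrt d$;
\item[(2)] the block of $s$ is regular;
\item[(3)] $s^-$ and $s^+$ exist and lie in that block;
\item[(4)] $s-s^-\leq L$ and $s^+-s\leq L$;
\item[(5)] $\no{\Delta_j(y)+\Xi_j}_1\leq300\theta/(\gamma d)$ for all $s^-<j<s^+$.
\end{enumerate}
By \eqref{eq:gap}, condition (1) excludes at most $\gamma d$ elements. Condition (2) excludes at most $2\gamma d$, and (3) at most $2n\leq\gamma d$. The set $S$ has at most $d/L\leq\gamma d$ gaps longer than $L$, so (4) excludes at most $2\gamma d$ elements. By \eqref{eq:residual}, at most $\gamma d$ indices $j$ violate the inequality in (5), and each affects at most two elements of $S$. Hence $|S\setminus P|\leq8\gamma d$, and we have a model.

{\em Step 5: only consecutive pairs matter.} Let $y^\sharp$ consist of the entries of $y$ that lie in regular blocks and have modulus greater than $\theta/(Kd)$. On regular blocks,
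\begin{equation}\label{eq:sharp}
\no{\Delta_j(y)-\Delta_j(y^\sharp)}_1\leq2\theta/d.
\end{equation}
In a regular block, \eqref{eq:q} gives $4q\Lambda_I\leq\theta/(Kd)$. By Lemma \ref{lem:block}(a), the support of $y^\sharp$ is therefore noncrossing. By Lemma \ref{lem:block}(b), a pair $e$ in a regular block that passes over an element of $S$ satisfies
\[
|y_e|\leq4q\cdot\frac{BK}{\gamma d}\cdot\frac{\sqrt{K/\gamma}}{\theta}\leq\frac\theta{Kd}.
\]
So no pair in the support of $y^\sharp$ passes over an element of $S$.

Fix $s\in P$, and let $J$ be either $[s^-,s]$ or $[s,s^+]$. If $j$ is an interior point of $J$, then $\Xi_j=0$, and every pair of $y^\sharp$ with endpoint $j$ lies in $J$. Condition (5) and \eqref{eq:sharp} give $\no{\Delta_j(y^\sharp)}_1\leq(300/\gamma+2)\theta/d$. Lemma \ref{lem:peel} then shows that
\[
|y^\sharp_e|\leq A_L(300/\gamma+2)\,\theta/d
\]
for every pair $e$ in $J$ other than the pair of its endpoints.

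Let $\eta$ be the restriction of $y^\sharp$ to pairs of consecutive elements of $S$. The difference $\Delta_s(y^\sharp)-\Delta_s(\eta)$ involves at most $2L$ of the entries just bounded, each multiplied by a vector of $\ell^1$-norm $2$. Using (5) and \eqref{eq:sharp} at $j=s$, we conclude that
\[
\no{\Xi_s+\Delta_s(\eta)}_1\leq(300/\gamma+2)(1+4LA_L)\,\theta/d=D\theta/d\qquad\text{for all }s\in P.
\]
This implies the first condition in \eqref{eq:undetected}. The model is thus undetected, a contradiction.
\end{proof}

\end{document}
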